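\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\T{\mathbf{T}}
\def\X{\mathcal{X}}
\def\veps{\varepsilon}
\def\ct{\mathrm{ct}}

\begin{document}

\title{Abelian Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Call an algebraic integer~$\lambda$ \emph{abelian} if~$\Q(\lambda)$ is an abelian extension of~$\Q$, that is, if~$\lambda$ is a cyclotomic integer. Let~$f_1,f_2,\ldots$ be non-constant monic polynomials in~$\Z[x]$. We say that their roots are \emph{distributed according to} a probability measure~$\mu$ if all the roots lie in one bounded subset of~$\C$, and the uniform measures on the roots of~$f_i$ converge weakly to~$\mu$. Roots are always counted with multiplicity. Our main result shows that~$\mu$ alone can force almost every root to be non-abelian.

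\begin{theorem} \label{theorem:one}
Suppose that the roots of the~$f_i$ are distributed according to a measure which has a bounded density and is supported on a real interval of length less than~$8\sqrt{2}$. Then the proportion of the roots of~$f_i$ which are abelian tends to zero.
\end{theorem}

\begin{remark}
The constant is sharp. There are totally real cyclotomic integers whose conjugates lie in~$[-4\sqrt2,4\sqrt2]$ and are distributed according to a bounded density (Prop.~\ref{prop:sharp}). The numbers~$2\cos(2\pi/n)$ show that it is not enough for the measure to be absolutely continuous.
\end{remark}

Calegari, Morrison and Snyder~\cite{CMS} and Calegari and Guo~\cite{CG}, motivated by subfactors, proved that in certain families of graphs the square of the largest eigenvalue is abelian only finitely often. In their families all but a bounded number of eigenvalues lie in~$[-2,2]$, and the proofs rest on explicit lists of very small cyclotomic integers. The same is true of the classification of cyclotomic integers of house at most~$\sqrt5$, begun by Cassels~\cite{Cassels} and completed in~\cite{BDK1}. (The \emph{house} is the largest absolute value of a conjugate.) Theorem~\ref{theorem:one} needs no list, and it reaches house~$4\sqrt2 = 5.65\ldots$. This is far enough to treat the whole spectrum of an expander.

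\begin{theorem} \label{theorem:graphs}
For every~$\veps>0$ there is a~$g$ with the following property. If~$3 \le k \le 8$ and~$\Gamma$ is a finite $k$-regular graph with~$n$ vertices and girth at least~$g$, then at most~$\veps n$ eigenvalues of~$\Gamma$ are abelian.
\end{theorem}

Our second application is to the Hecke field~$K_f = \Q(a_2(f),a_3(f),\ldots)$ of a normalized newform~$f$. One expects these fields to have large degree and large Galois group. Serre~\cite{Serre} showed that, among levels prime to a fixed prime, the forms for which~$K_f$ has bounded degree have density zero. His result on the degree has been extended in several directions~\cite{ShinTemplier,LS,BPR}. Large degree does not prevent~$K_f$ from lying in a cyclotomic field, however, and we know of no earlier result which excludes this for almost all forms.

\begin{theorem} \label{theorem:hecke}
Let~$N \rightarrow \infty$ through integers not divisible by~$210$. Then the proportion of newforms~$f \in S_2(\Gamma_0(N))$ for which~$K_f$ is an abelian extension of~$\Q$ tends to zero.
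\end{theorem}

\begin{corr} \label{corr:jacobian}
For all but finitely many~$N$, the Jacobian~$J_0(N)$ has a $\Q$-simple factor whose field of endomorphisms is not an abelian extension of~$\Q$.
\end{corr}

We do not prove these theorems for valence at least~$9$, for weight at least~$4$, or for levels divisible by~$210$. In each case the relevant interval has length at least~$8\sqrt2$, where Theorem~\ref{theorem:one} fails. A different argument gives the following weaker statement for every valence and every even weight.

\begin{theorem} \label{theorem:general}
Fix~$s \ge 1$. Consider either the eigenvalues of a sequence of $k$-regular graphs whose girth tends to infinity, with~$k \ge 3$ fixed, or the numbers~$a_p(f)$ for the newforms~$f$ of a fixed even weight on~$\Gamma_0(N)$, where~$p$ is a fixed prime, $p \nmid N$, and~$N \rightarrow \infty$. At each stage, choose~$s$ Galois orbits of abelian numbers. Then the proportion of eigenvalues lying in the chosen orbits does not tend to one.
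\end{theorem}

The proof of Theorem~\ref{theorem:one} has three steps. A positive proportion of abelian roots forces~$\mu$ to dominate a multiple of the value distribution of a Laurent polynomial with cyclotomic integer coefficients. If this polynomial has at most two variables, its value distribution cannot have a bounded density. If it needs three or more variables, then its range, or that of a conjugate, is too long.

\section{Acknowledgments}

Several ideas below are borrowed. Loxton's theorem~\cite{Loxton} was combined with the equidistribution of torsion points~\cite{Bilu} by Bajpai, Das, Kedlaya and Mello~\cite{BDK2}, who showed that cyclotomic integers of bounded house lie in finitely many polynomial families. Lemma~\ref{lemma:compact} is a form of that equidistribution. Lemma~\ref{lemma:faces} is Visser's inequality~\cite{Visser} applied along a one-parameter subgroup. Lemma~\ref{lemma:vanhove} is van Hove's observation~\cite{vanHove} about the density of states of a two-dimensional crystal. The example in Prop.~\ref{prop:sharp} comes from the Rudin--Shapiro construction. Congruences like the one in~\S\ref{section:general} were used by Bostan, Straub and Yurkevich~\cite{BSY} to show that certain sequences are not constant terms. Small cyclotomic integers were applied to Hecke fields by Hida~\cite{Hida}, in the different setting of $p$-adic families.

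\section{Estimates}

Let~$\T$ be the unit circle, and give~$\T^n$ its Haar probability measure. For a Laurent polynomial~$F = \sum c_v t^v$ in~$n$ variables, let~$\|F\|$ be the maximum of~$|F|$ on~$\T^n$. The \emph{exponents} of~$F$ are the~$v \in \Z^n$ with~$c_v \ne 0$, and their convex hull is the Newton polytope. If the coefficients are algebraic and~$\sigma \in \mathrm{Gal}(\overline{\Q}/\Q)$, we put~$F^{\sigma} = \sum \sigma(c_v) t^v$. It has the same exponents as~$F$.

\begin{lemma} \label{lemma:faces}
We have the following:
\begin{enumerate}
\item If~$f = \sum_{j=a}^{b} c_j z^j$ with~$a<b$, then~$|c_a| + |c_b| \le \|f\|$.
\item Let~$w \in \Z^n$, and suppose that~$v \cdot w$ is not constant on the exponents of~$F$. Let~$F^{+}$ and~$F^{-}$ be the sums of the terms of~$F$ for which~$v\cdot w$ is largest and smallest. Then
$$|F^{+}(t)| + |F^{-}(t)| \le \|F\| \qquad \text{for all~$t \in \T^n$.}$$
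\end{enumerate}
\end{lemma}

\begin{proof}
The average of~$(\omega z)^{-a} f(\omega z)$ over the $(b-a)$th roots of unity~$\omega$ is~$c_a + c_b z^{b-a}$, whose maximum modulus on~$\T$ is~$|c_a|+|c_b|$. This proves~(1). For~(2), apply~(1) to~$F(z^{w_1}t_1,\ldots,z^{w_n}t_n)$.
\end{proof}

The constant in Theorem~\ref{theorem:one} comes from the next two statements.

\begin{lemma} \label{lemma:polygon}
Let~$F$ be a Laurent polynomial with algebraic integer coefficients whose Newton polytope has dimension two. Then~$\|F^{\sigma}\| \ge 2\sqrt2$ for some~$\sigma$.
\end{lemma}

\begin{proof}
Choose~$w$ so that~$F^{+}$ corresponds to an edge of the polygon. Then~$F^{-}$ corresponds to a vertex or to a parallel edge. Let~$v$ be a primitive integer vector along the first edge, and put~$x = t^v$. Up to monomial factors, $F^{+}$ and~$F^{-}$ are polynomials
$$A(x) = a_0 + \cdots + a_m x^m, \qquad B(x) = b_0 + \cdots + b_l x^l,$$
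where~$m \ge 1$, $l \ge 0$, and~$a_0a_mb_0b_l \ne 0$. The map~$t \mapsto t^v$ is onto~$\T$, so Lemma~\ref{lemma:faces}(2) gives
$$\|A + yB\| \le \|F\| \qquad \text{for every~$y \in \T$.}$$
We apply Lemma~\ref{lemma:faces}(1) to~$A+yB$.

Suppose first that~$m \ne l$. Let~$c$ be the leading coefficient of whichever of~$A$ and~$B$ has the larger degree, and choose~$y$ so that~$yb_0/a_0 > 0$. We obtain
$$\|F\| \ge |a_0| + |b_0| + |c| \ge 3\, |a_0 b_0 c|^{1/3}.$$

Suppose next that~$m = l$. Any two points of a circle lie in a closed semicircle, so we may choose~$y$ such that~$yb_0/a_0$ and~$yb_m/a_m$ both have non-negative real part. For~$j = 0$ and~$j = m$ we then have~$|a_j + yb_j|^2 \ge |a_j|^2 + |b_j|^2 \ge 2|a_jb_j|$, and so
$$\|F\| \ge \sqrt{2|a_0b_0|} + \sqrt{2|a_mb_m|} \ge 2\sqrt2\, |a_0b_0a_mb_m|^{1/4}.$$

Every~$F^{\sigma}$ falls under the same case as~$F$, and satisfies the same inequality with conjugated coefficients. The product on the right is a non-zero algebraic integer, so one of its conjugates has absolute value at least one.
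\end{proof}

\begin{prop} \label{prop:three}
Let~$P$ be a Laurent polynomial with algebraic integer coefficients. Suppose that every~$P^{\sigma}$ maps~$\T^n$ into a real interval~$I$ of length less than~$8\sqrt2$. Then the exponents of~$P$ generate a group of rank at most two.
\end{prop}

\begin{proof}
Since~$P$ is real on~$\T^n$, the coefficients of~$t^v$ and~$t^{-v}$ are complex conjugates. The Newton polytope is therefore symmetric about the origin, and its dimension is the rank in question. If this is at least three, there is a proper face of dimension two. Choose~$w \in \Z^n$ so that~$P^{+}$ is the part of~$P$ on this face. By symmetry, the maximum of~$v \cdot w$ is positive and the minimum is negative. Hence~$P^{+}$ and~$P^{-}$ are unchanged if we subtract from~$P$ the midpoint~$c$ of~$I$. Moreover, $P^{-} = \overline{P^{+}}$ on~$\T^n$. All of this applies equally to each~$P^{\sigma}$, and Lemma~\ref{lemma:faces}(2) gives
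$$2\,\|(P^{+})^{\sigma}\| \le \|P^{\sigma} - c\| < 4\sqrt2$$
for all~$\sigma$. This contradicts Lemma~\ref{lemma:polygon}.
\end{proof}

\subsection{Functions of two variables}
The \emph{law} of a function on~$\T^n$ is the image of Haar measure under that function.

\begin{lemma} \label{lemma:vanhove}
The law of a smooth function~$f:\T^2 \rightarrow \R$ does not have a bounded density.
\end{lemma}

\begin{proof}
It suffices to find~$c$ such that the area of~$\{|f-c| \le \veps\}$ is not~$O(\veps)$ as~$\veps \rightarrow 0$.

Suppose that~$f$ has a degenerate critical point, with value~$c$. Take local coordinates~$(u,v)$ with the $v$-axis in the kernel of the Hessian. Then~$|f-c| \ll u^2 + |v|^3$, and the area is~$\gg \veps^{1/2+1/3}$.

Otherwise~$f$ is a Morse function. It has a maximum and a minimum, and~$\T^2$ has Euler characteristic zero, so~$f$ has a saddle point. Near this point there are coordinates in which~$f = c+uv$, and the area is~$\gg \veps \log(1/\veps)$.
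\end{proof}

\section{Cyclotomic integers of bounded house}

We use the following theorem of Loxton~\cite[Theorem~1]{Loxton}: for each~$L$ there is an~$r$ such that every cyclotomic integer of house at most~$L$ is a sum of at most~$r$ roots of unity. Since~$0 = 1 + (-1)$ and~$1 = -\zeta_3 - \zeta_3^2$, we may take~$r \ge 2$ and ask for exactly~$r$ roots of unity. Each such number is then the value of
$$S(t) = t_1 + \cdots + t_r$$
at a torsion point of~$\T^r$.

Let~$\Lambda$ be a subgroup of~$\Z^r$, and let~$\chi$ be a homomorphism from~$\Lambda$ to the group of roots of unity. Put
$$X_{\chi} = \{t \in \T^r : t^v = \chi(v) \ \text{for all~$v \in \Lambda$}\}.$$
The group of roots of unity is divisible, so~$\chi$ extends to~$\Z^r$. Thus~$X_{\chi}$ is the translate of a closed subgroup by a torsion point, and it carries a Haar probability measure.

\begin{df}
Let~$\nu_{\chi}$ be the average of the Haar measures on the sets~$X_{\sigma\chi}$, taken over the finitely many Galois conjugates~$\sigma\chi$ of~$\chi$. Let~$\X$ be the set of all the measures~$\nu_{\chi}$, with the weak topology.
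\end{df}

When~$\Lambda = \Z^r$, the measure~$\nu_{\chi}$ is uniform on the Galois orbit of a torsion point~$\zeta$, and its image~$S_*\nu_{\chi}$ is uniform on the conjugates of~$S(\zeta)$.

\begin{lemma} \label{lemma:compact}
The space~$\X$ is countable and compact. More precisely, every sequence~$(\Lambda_i,\chi_i)$ has a subsequence for which there is a pair~$(\Lambda,\chi)$ with~$\Lambda \subset \Lambda_i$, $\chi_i|_{\Lambda} = \chi$, and~$\nu_{\chi_i} \rightarrow \nu_{\chi}$. The Fourier coefficients of each~$\nu_{\chi}$ are rational.
\end{lemma}

\begin{proof}
There are only countably many pairs~$(\Lambda,\chi)$. Let~$m_{\chi}(v)$ be the order of~$\chi(v)$ if~$v \in \Lambda$, and~$\infty$ if not. Let~$c(m)$ be the average of the primitive $m$th roots of unity, and put~$c(\infty) = 0$. Then
$$\int t^v \, d\nu_{\chi} = c(m_{\chi}(v)).$$
The number~$c(m)$ is rational and~$|c(m)| \le 1/\varphi(m)$, so~$c$ is continuous on~$\{1,2,\ldots,\infty\}$.

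Given a sequence, we may assume by a diagonal argument that~$m_{\chi_i}(v)$ has a limit~$m(v) \le \infty$ for every~$v$. The~$v$ with~$m(v) < \infty$ form a subgroup~$\Lambda$. It is finitely generated, so it lies in~$\Lambda_i$ for large~$i$, and there are only finitely many possibilities for~$\chi_i|_{\Lambda}$. Pass to a subsequence on which this restriction is a fixed~$\chi$. Then~$m = m_{\chi}$, and the Fourier coefficients of~$\nu_{\chi_i}$ converge to those of~$\nu_{\chi}$.
\end{proof}

\begin{lemma} \label{lemma:laurent}
For each~$\chi$ there is a finite Galois-stable set of Laurent polynomials~$P$, with cyclotomic integer coefficients, such that:
\begin{enumerate}
\item $S_*\nu_{\chi}$ is a combination of the laws of the~$P$ with positive rational weights.
\item The value of~$S$ at a torsion point of~$X_{\chi}$ is the value of some~$P$ at a torsion point.
\end{enumerate}
\end{lemma}

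\begin{proof}
The sets~$X_{\sigma\chi}$ are cosets of one closed subgroup. Let~$H$ be its identity component, and choose an isomorphism~$\T^n \rightarrow H$, given by~$u \mapsto (u^{v_1},\ldots,u^{v_r})$. Each connected component of~$X_{\chi}$ has the form~$\eta H$ with~$\eta$ a torsion point, and then~$(\sigma\eta)H$ is a component of~$X_{\sigma\chi}$. On~$\eta H$, the function~$S$ becomes
$$P_{\eta}(u) = \eta_1 u^{v_1} + \cdots + \eta_r u^{v_r},$$
and~$P_{\sigma\eta} = P_{\eta}^{\sigma}$. Take one~$\eta$ for each component of~$X_{\chi}$, together with all its conjugates.
\end{proof}

\begin{prop} \label{prop:mixture}
Suppose that the roots of a sequence of monic integer polynomials are all abelian and are distributed according to~$\beta$. Then, for some~$r$,
$$\beta = \sum_{\nu \in \X} w(\nu)\, S_*\nu, \qquad \text{where } w(\nu) \ge 0 \text{ and } \sum w(\nu) = 1.$$
\end{prop}

\begin{proof}
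The roots have bounded house, so Loxton's theorem provides a single~$r$ for all of them. Splitting the roots into Galois orbits, we may write the uniform measure on the roots of the $i$th polynomial as~$\int_{\X} S_*\nu \, dw_i(\nu)$, where~$w_i$ is a probability measure on~$\X$. Since~$\X$ is compact and metrizable, a subsequence of the~$w_i$ converges weakly to a probability measure~$w$. For a continuous function~$h$ on~$\C$, the function~$\nu \mapsto \int h \circ S \, d\nu$ is continuous on~$\X$. Hence~$\beta = \int_{\X} S_*\nu \, dw(\nu)$. As~$\X$ is countable, this integral is a sum.
\end{proof}

The abelian roots may be spread over many Galois orbits, none of which contains a positive proportion of them. The countability of~$\X$ guarantees that one fixed Laurent polynomial nevertheless receives positive weight in the limit.

\section{Proof of Theorem~\ref{theorem:one}}

Let~$\mu$ be the limiting measure, and let~$I$ be an interval of length less than~$8\sqrt2$ which supports it. Suppose that, along a subsequence, the proportion of abelian roots is at least~$\delta > 0$. These roots form a Galois-stable multiset, so they are the roots of a monic factor of~$f_i$ in~$\Z[x]$. After passing to a further subsequence, they are distributed according to some measure~$\beta$, and~$\beta \le \delta^{-1}\mu$.

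By Prop.~\ref{prop:mixture}, some~$S_*\nu$ with~$\nu \in \X$ is at most a constant multiple of~$\mu$. By Lemma~\ref{lemma:laurent}, there are a Laurent polynomial~$P$ with cyclotomic integer coefficients and a constant~$C$ such that
$$\text{the law of~$P^{\sigma}$ is at most~$C\mu$, for every~$\sigma$.}$$
In particular, each of these laws is supported on~$I$. By continuity, each~$P^{\sigma}$ maps the whole torus into~$I$. Prop.~\ref{prop:three} now shows that the exponents of~$P$ generate a group of rank~$d \le 2$. A basis of this group defines a surjective homomorphism~$\T^n \rightarrow \T^d$, which preserves Haar measure and through which~$P$ factors. Adding unused variables if~$d<2$, we find that the law of~$P$ is the law of a smooth real function on~$\T^2$. Being at most~$C\mu$, it has a bounded density. This contradicts Lemma~\ref{lemma:vanhove}, and Theorem~\ref{theorem:one} follows.

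\section{Examples}

For an integer~$q \ge 2$, the Kesten--McKay measure is
$$d\mu_q = \frac{q+1}{2\pi} \cdot \frac{\sqrt{4q - x^2}}{(q+1)^2 - x^2}\, dx \qquad \text{on } [-2\sqrt q,\, 2\sqrt q].$$
Its density is bounded, because~$(q+1)^2 > 4q$. Its support has length~$4\sqrt q$, which is less than~$8\sqrt2$ exactly when~$q \le 7$.

\begin{proof}[Proof of Theorem~\ref{theorem:graphs}]
If the theorem fails, there is a sequence of $k$-regular graphs, with~$k$ fixed and girth tending to infinity, in which the proportion of abelian eigenvalues exceeds~$\veps$. The eigenvalues lie in~$[-k,k]$, and by McKay's theorem~\cite{McKay} they are distributed according to~$\mu_{k-1}$. Since~$2 \le k-1 \le 7$, this contradicts Theorem~\ref{theorem:one}.
\end{proof}

McKay's theorem only requires that the number of cycles of each fixed length be~$o(n)$, so the conclusion also holds under that hypothesis.

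For modular forms we use Serre's theorem~\cite[Th\'eor\`eme~1 and~\S5.1]{Serre}, in the following form. Fix a prime~$p$ and an even weight~$\kappa \ge 2$, and let~$N \rightarrow \infty$ with~$p \nmid N$. Then, as~$f$ runs over the newforms in~$S_{\kappa}(\Gamma_0(N))$, the numbers~$a_p(f)/p^{\kappa/2-1}$ lie in~$[-2\sqrt p,2\sqrt p]$ and become equidistributed for~$\mu_p$. The~$a_p(f)$ are the roots of a monic integer polynomial, namely the characteristic polynomial of~$T_p$ on the new subspace.

\begin{proof}[Proof of Theorem~\ref{theorem:hecke}]
Each level is prime to some~$p \in \{2,3,5,7\}$. Dividing the levels into four sequences, we may assume that~$p$ is fixed. The~$a_p(f)$ are then distributed according to~$\mu_p$. By Theorem~\ref{theorem:one}, the proportion of~$f$ for which~$a_p(f)$ is abelian tends to zero. If~$K_f/\Q$ is abelian, then so is~$a_p(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corr:jacobian}]
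A large integer~$N$ has a large prime power divisor~$N'$. By Theorem~\ref{theorem:hecke}, there is a newform~$f$ of weight two and level~$N'$ for which~$K_f/\Q$ is not abelian. The associated abelian variety~$A_f$ is a factor of~$J_0(N')$, and hence of~$J_0(N)$. It is $\Q$-simple, and~$\mathrm{End}_{\Q}(A_f) \otimes \Q = K_f$ by~\cite{Ribet}.
\end{proof}

Our last example shows that Theorem~\ref{theorem:one} is false for an interval of length~$8\sqrt2$.

\begin{prop} \label{prop:sharp}
There is a sequence of totally real cyclotomic integers of house at most~$4\sqrt2$ whose conjugates are distributed according to a measure with a bounded density.
\end{prop}

\begin{proof}
Let~$F(x,y) = 1 + x + y - xy$, and put
$$P(x,y,z) = zF(x,y) + z^{-1}F(x^{-1},y^{-1}).$$
For~$x = e^{ia}$ and~$y = e^{ib}$ we have~$|F|^2 = 4(1+s)$, where~$s = \sin a \sin b$. Thus~$P$ maps~$\T^3$ onto~$[-4\sqrt2,4\sqrt2]$.

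Since~$2s = \cos(a-b) - \cos(a+b)$, the law of~$s$ is the convolution of two arcsine laws. Their densities lie in~$L^{3/2}$, so by Young's inequality the density~$\rho$ of~$s$ lies in~$L^3$. Averaging first over~$z$, we see that the law of~$P$ has density
$$\frac1\pi \int \frac{\rho(s)\,ds}{\sqrt{16(1+s) - v^2}}$$
at~$v$, the integral being over those~$s \in [-1,1]$ with~$16(1+s) > v^2$. The factor multiplying~$\rho$ is bounded in~$L^{3/2}$, uniformly in~$v$. By H\"older's inequality, the density is bounded.

Finally, let~$\ell$ be a prime and let~$j = \lfloor \ell^{1/3} \rfloor$. For a fixed non-zero~$v \in \Z^3$ and large~$\ell$, the integer~$v_1 + v_2j + v_3j^2$ is non-zero and less than~$\ell$ in absolute value. By Weyl's criterion, the Galois orbits of~$(\zeta_\ell,\zeta_\ell^{j},\zeta_\ell^{j^2})$ become equidistributed in~$\T^3$ as~$\ell \rightarrow \infty$. The values of~$P$ at these points form the required sequence.
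\end{proof}

\section{Arbitrary valence and weight} \label{section:general}

For~$q \ge 8$ we use the arithmetic of the moments~$M_n = \int x^n \, d\mu_q$ in place of the size of the support.

\begin{lemma} \label{lemma:moments}
The~$M_n$ are rational. If~$e \ge 1$ is odd and~$\ell > e$ is a prime not dividing~$2q$, then
$$M_{\ell+e} \equiv -(q-1)(q+1)^e \pmod{\ell}.$$
\end{lemma}

\begin{proof}
The substitution~$x = z + q/z$, with~$|z| = \sqrt q$, gives
$$M_n = \mathrm{Res}_{z=0}\, (z+q/z)^n R(z)\,dz, \qquad R(z) = \frac{q(q-z^2)}{z(q^2-z^2)}.$$
The Laurent coefficients of~$R$ at zero lie in~$\Z[1/q]$. Put~$R_e = (z+q/z)^e R$. We have~$(z+q/z)^{\ell} \equiv z^{\ell} + qz^{-\ell}$ modulo~$\ell$, and~$z^{\ell}R_e$ has no pole at zero. Hence~$M_{\ell+e}$ is congruent to~$q$ times the coefficient of~$z^{\ell-1}$ in~$R_e$.

The residues of~$R$ at~$q$ and~$-q$ both equal~$(q-1)/2$. Therefore
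$$R_e = \frac{(q-1)(q+1)^e}{2}\left(\frac{1}{z-q} - \frac{1}{z+q}\right) + Q(z),$$
where~$Q$ is a Laurent polynomial of degree less than~$e$. The coefficient of~$z^{\ell-1}$ is thus~$-(q-1)(q+1)^e q^{-\ell}$, and~$q^{\ell} \equiv q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
In both cases there are integers~$q \ge 2$ and~$c \ge 1$ such that the eigenvalues, divided by~$c$, become equidistributed for~$\mu_q$. Suppose that the proportion lying in the chosen orbits tends to one. We may ignore any orbit which contains no eigenvalue, so the orbits have bounded house. By Loxton's theorem and Lemma~\ref{lemma:compact}, we may pass to a subsequence along which the weight of each orbit converges, and so does a corresponding point of~$\X$. This gives a \emph{finite} sum
$$\mu_q = \sum_j w_j\, (S/c)_*\nu_j, \qquad w_j > 0, \quad \nu_j \in \X.$$
Every measure on the right is supported on~$[-2\sqrt q,2\sqrt q]$, and has rational moments by Lemma~\ref{lemma:compact}. Equating moments gives a system of linear equations over~$\Q$ in the finitely many unknowns~$w_j$. It has a real solution, and hence a rational one. By Lemma~\ref{lemma:laurent}, it follows that
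$$M_n = \sum_P c_P\, \ct(P^n) \qquad \text{for all~$n \ge 0$,}$$
where~$\ct$ denotes the constant term, the~$c_P$ are rational, and~$P$ runs over finitely many Laurent polynomials with coefficients in some~$\Q(\zeta_m)$ and with~$\|P\| \le 2\sqrt q$.

Fix an odd~$e$, and let~$\ell \equiv 1 \pmod m$ be a large prime. Then~$P(t)^{\ell} \equiv P(t^{\ell})$ modulo~$\ell$. No non-zero exponent of~$P^e$ is divisible by~$\ell$, so
$$\ct(P^{\ell+e}) \equiv \ct\bigl(P(t^{\ell})P(t)^e\bigr) = \ct(P)\,\ct(P^e) \pmod{\ell}.$$
Comparing this with Lemma~\ref{lemma:moments}, and using that there are infinitely many such~$\ell$, we obtain the equality
$$\sum_P c_P\, \ct(P)\,\ct(P^e) = -(q-1)(q+1)^e.$$
The left side is~$O((2\sqrt q)^e)$. Since~$q+1 > 2\sqrt q$, this is impossible for large~$e$.
\end{proof}

\subsection{Miscellaneous Applications}

By~\cite{BDK2}, the cyclotomic integers of bounded house lie in finitely many polynomial families. Prop.~\ref{prop:three} limits the number of parameters needed for the totally real ones.

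\begin{prop} \label{prop:families}
Let~$L < 4\sqrt2$. There are finitely many Laurent polynomials in two variables, with cyclotomic integer coefficients, whose values at pairs of roots of unity include every totally real cyclotomic integer of house at most~$L$.
\end{prop}

\begin{proof}
Enumerate all Laurent polynomials in two variables with cyclotomic integer coefficients. If the statement is false, we may choose totally real cyclotomic integers~$S(\xi_i)$ of house at most~$L$, with~$\xi_i \in \T^r$ torsion, such that~$S(\xi_i)$ is not such a value of any of the first~$i$ polynomials. By Lemma~\ref{lemma:compact}, we may pass to a subsequence in which all the~$\xi_i$ lie in one~$X_{\chi}$ and their orbit measures converge to~$\nu_{\chi}$. Then~$S_*\nu_{\chi}$ is supported on~$[-L,L]$, so the polynomials of Lemma~\ref{lemma:laurent} all take values in this interval. By Prop.~\ref{prop:three}, each of them is a Laurent polynomial in at most two monomials. Every~$S(\xi_i)$ is a value of one of these finitely many polynomials at a torsion point, which is a contradiction.
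\end{proof}

The Frobenius--Perron dimension of an object in a fusion category over~$\C$ is a totally real cyclotomic integer which is equal to its house~\cite{ENO}. Prop.~\ref{prop:families} therefore places all such dimensions up to any~$L < 4\sqrt2$ in finitely many families with at most two parameters.

\end{document}
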